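\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ini}{\xi^{\rm ini}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\dv}{div}

\title{A short proof of the uniform particle approximation\\
of the $2d$ Navier--Stokes equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Flandoli, Olivera and Simon showed that the mollified empirical measure of a
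system of moderately interacting Brownian vortices converges, locally
uniformly, to the solution of the two-dimensional vorticity equation. We give a
short proof of their theorem under the same hypotheses, and obtain convergence
in norm on the whole plane. The proof combines a pathwise Gronwall inequality
with a bound on scalar martingales. It needs no tightness argument, no a priori
bound on the particle density, and no infinite-dimensional stochastic integral.
\end{abstract}

\section{Introduction}

The purpose of this note is to simplify the derivation, due to Flandoli,
Olivera and Simon \cite{FOS}, of the two-dimensional Navier--Stokes equation
from a stochastic particle system. The vorticity $\xi$ of a planar
incompressible fluid with viscosity $\nu>0$ solves
\begin{equation}\label{eq:NS}
\partial_t\xi+\dv(\xi u)=\nu\Delta\xi,\qquad u=K*\xi,\qquad \xi_0=\ini,
\end{equation}
where $K(x)=x^\perp/(2\pi|x|^2)$ is the Biot--Savart kernel. Since $K$ is
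integrable on the unit disc and bounded outside it, there is a constant $c_K$
such that
\begin{equation}\label{eq:ck}
\|K*f\|_\infty\le c_K\|f\|_*,\qquad\text{where}\quad
\|f\|_*:=\|f\|_{\LL^1(\RR^2)}+\|f\|_{\LL^\infty(\RR^2)}.
\end{equation}

The approximating system consists of $N$ particles in $\RR^2$, which move
according to
\begin{equation}\label{eq:SDE}
dX^{j,N}_t=F\Big(\frac1N\sum_{l=1}^N(K*V^N)(X^{j,N}_t-X^{l,N}_t)\Big)\,dt
+\sqrt{2\nu}\,dW^j_t,\qquad j=1,\dots,N.
\end{equation}
Here:
\begin{itemize}
\item $F:\RR^2\to\RR^2$ truncates each coordinate to the interval $[-M,M]$, so
that $F$ is $1$-Lipschitz and $|F|\le\sqrt2M$;
\item the $W^j$ are independent planar $(\mathcal F_t)$-Brownian motions, and
the initial positions are $\mathcal F_0$-measurable;
\item $V^N$ is a smooth mollifier, described in Assumption~\ref{ass}.
\end{itemize}
For fixed $N$ the drift is bounded and Lipschitz, so \eqref{eq:SDE} is well
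posed. The objects of interest are the \emph{empirical measure} and the
\emph{mollified empirical measure}
\[
S^N_t:=\frac1N\sum_{j=1}^N\delta_{X^{j,N}_t},\qquad g^N_t:=V^N*S^N_t .
\]
We shall prove that $g^N$ converges to $\xi$, uniformly and in Sobolev norms.

\subsection{Related works}

Random vortex methods originate with Chorin \cite{Chorin}. Convergence of the
empirical measure was proved for regularized kernels by Marchioro and
Pulvirenti \cite{MP} and M\'el\'eard \cite{Mel}. The unregularized kernel is
treated, for instance, in \cite{FHM,JW}. Moderate interactions go back to
Oelschl\"ager \cite{Oel}, and the study of $g^N$ through its mild formulation
to Flandoli, Leimbach and Olivera \cite{FLO}.

The proof in \cite{FOS} starts from bounds on $g^N$ in fractional Sobolev
spaces in space and in time. It continues with a compact embedding, the
theorems of Prokhorov and Skorokhod, the identification of the limit points,
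and the Gy\"ongy--Krylov criterion.

The work closest to ours is that of Olivera, Richard and Toma\v sevi\'c
\cite{ORT}. They avoid compactness by subtracting the mild equations for $g^N$
and $\xi$ and applying Gronwall's lemma in $\LL^1\cap\LL^r$, and we take this
plan from them. Their result covers many kernels and gives rates, which ours
does not. Its proof rests on an a priori bound for the moments of
$\sup_t\|g^N_t\|_{\LL^r}$, and on estimates for stochastic convolutions with
values in $\LL^1$ and $\LL^r$. It also requires moments of all orders for the
initial positions, which are not assumed in \cite{FOS}. The later developments
\cite{HJMRZ,CRT} treat kinetic equations and unbounded time intervals, again
under moment conditions.

Three observations shorten the argument.
\begin{enumerate}
\item The particle flux is $g^N$ times a \emph{local average} of the drift.
Comparing this average with the limit velocity gives an error which is linear
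in $g^N-\xi$, with deterministic constants. No a priori bound on $g^N$ is then
needed.
\item Since $g^N$ is nonnegative and has the same mass as $\xi$, the argument
of Scheff\'e's lemma \cite{Sch} can be run \emph{inside} the Gronwall
inequality. The $\LL^1$ estimate is then closed by a bound on the noise in
$\LL^\infty$ alone, and the tails of the particles play no role.
\item Each Fourier mode of the noise is an exponential average of the
increments of one scalar martingale. The H\"older continuity of Brownian motion
bounds it uniformly in time.
\end{enumerate}
The third point has precedents. Bechtold and Coppini \cite{BC} control the
noise in the mild equation for $S^N$, for smooth kernels and without moment
conditions, by rough paths and maximal inequalities for self-normalized
processes. Bellingeri and Coppini \cite{BeC} use Fourier variables in a kinetic
version of that problem. Rewriting a stochastic convolution by an integration
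by parts is a classical device, see \cite[Chapter~5]{DPZ}.

\subsection{Notations and results}

We fix $T>0$, and time always ranges over $[0,T]$. The norm of $\LL^r(\RR^2)$
is written $\|\cdot\|_r$; note that $\|f\|_r\le\|f\|_*$. The Bessel potential
space $\HH^\sigma_p=\HH^\sigma_p(\RR^2)$ carries the norm
$\|f\|_{\sigma,p}=\|(\mathrm I-\Delta)^{\sigma/2}f\|_p$, and $\WW^{\sigma,p}$
is the Sobolev--Slobodeckij space. We put
$\widehat f(k)=\int e^{-\ii k\cdot x}f(x)\,dx$ and $f_\pm=\max(\pm f,0)$.
Constants $C$ may depend on all the fixed data, but never on $N$, $t$, $k$ or
the sample point.

A \emph{weak solution} of \eqref{eq:NS} is a function $\xi$ with
$\int_0^T\|\xi_t\|_*^2\,dt<\infty$ such that, for each
$\phi\in C_0^\infty(\RR^2)$ and almost every $t$,
\begin{equation}\label{eq:weak}
\langle\xi_t,\phi\rangle=\langle\ini,\phi\rangle
+\int_0^t\big\langle\xi_s,\,(K*\xi_s)\cdot\nabla\phi+\nu\Delta\phi\big\rangle\,ds .
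\end{equation}
The following hypotheses are those of \cite{FOS}.

\begin{assumption}\label{ass}
The parameters satisfy $2<p<\infty$ and $\frac2p<\alpha<1$, and:
\begin{enumerate}
\item $V^N(x)=N^{2\beta}V(N^\beta x)$, where $V\in C_0^\infty(\RR^2)$ is a
probability density;
\item $0<\beta<1/(4+2\alpha-\frac4p)$;
\item $\sup_N\EE\|g^N_0\|_{\alpha,p}^q<\infty$ for every $q>0$;
\item $S^N_0$ converges weakly, in probability, to $\ini(x)\,dx$, where
$\ini\in\LL^1\cap\LL^\infty$.
\end{enumerate}
\end{assumption}

Item 4 forces $\ini$ to be a probability density. We denote by $R$ the radius
of a centred disc containing the support of $V$.

\begin{theorem}\label{thm}
Let Assumption~\ref{ass} hold, and let $M\ge c_K(1+\|\ini\|_\infty)$. Then
\eqref{eq:NS} has a unique weak solution $\xi$. It belongs to
$C([0,T];\HH^\alpha_p)$ and, for every $\eta\in(\frac2p,\alpha)$,
\begin{equation}\label{eq:main}
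\sup_{t}\|g^N_t-\xi_t\|_*+\sup_t\|g^N_t-\xi_t\|_{\eta,p}
+\int_0^T\|g^N_t-\xi_t\|_{\alpha,p}^2\,dt\xrightarrow[N\to\infty]{}0
\quad\text{in probability}.
\end{equation}
In particular, $g^N\to\xi$ in probability for the weak topology of
$\LL^2([0,T];\HH^\alpha_p)$ and for the strong topology of
$C([0,T];\WW^{\eta,p}_{\rm loc}(\RR^2))$.
\end{theorem}

\begin{remark}
The last sentence is the main theorem of \cite{FOS}. It follows from
\eqref{eq:main} because $\HH^\eta_p\subset\WW^{\eta,p}$ for $p\ge2$. Item 3 of
Assumption~\ref{ass} will be used only to know that $\|g^N_0\|_{\alpha,p}$ is
bounded in probability.
\end{remark}

Section~\ref{sec:strategy} derives Theorem~\ref{thm} from two estimates, one
for the noise and one for the initial data. These are proved in
Section~\ref{sec:tech}. Appendix~\ref{app} deals with vorticities that change
sign. Apart from textbook analysis and stochastic calculus, the only result we
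quote is the classical existence theorem for \eqref{eq:NS}, which is also used
in \cite{FOS}.

\section{Strategy of the proof of Theorem~\ref{thm}}\label{sec:strategy}

There are three steps.
\begin{enumerate}
\item We split $g^N-\xi$ into an initial error, a noise term and a flux error
(Section~\ref{sec:mild}).
\item We show, path by path, that the first two control the third
(Section~\ref{sec:stab}).
\item We read off the Sobolev convergence from the smoothing of the heat
semigroup (Section~\ref{sec:concl}).
\end{enumerate}

\subsection{Analytic semigroup}

We use the standard embeddings and interpolation inequality \cite{Tri}
\begin{equation}\label{eq:emb}
\HH_2^{1+\alpha-2/p}\subset\HH^\alpha_p\subset C_b^{\alpha-2/p},\qquad
\|f\|_{\eta,p}\le C\|f\|_p^{1-\eta/\alpha}\|f\|_{\alpha,p}^{\eta/\alpha},
\end{equation}
where $C_b^\theta$ is the space of bounded $\theta$-H\"older functions. Let
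$A=\nu\Delta$. The heat semigroup $e^{tA}$ is a contraction on each $\LL^r$ and
each $\HH^\sigma_p$, and for $0<t\le T$, $1\le r\le\infty$,
\begin{equation}\label{eq:heat}
\|\nabla e^{tA}f\|_r\le\frac{C\|f\|_r}{t^{1/2}},\qquad
\|e^{tA}f\|_{\alpha,p}\le\frac{C\|f\|_p}{t^{\alpha/2}},\qquad
\|\nabla e^{tA}f\|_{\alpha,p}\le\frac{C\|f\|_p}{t^{(1+\alpha)/2}}.
\end{equation}
For a time-dependent vector field $G$, put
\[
\cI[G]_t:=\int_0^t\dv e^{(t-s)A}G_s\,ds,\qquad\text{so that}\qquad
\widehat{\cI[G]_t}(k)=\int_0^te^{-\nu|k|^2(t-s)}\,\ii k\cdot\widehat{G_s}(k)\,ds .
\]
If $\sup_s\|G_s\|_*<\infty$, then \eqref{eq:heat} and $\alpha<1$ show that
$\cI[G]$ is continuous in time with values in $\LL^1\cap\HH^\alpha_p$, and that
\begin{equation}\label{eq:I}
\|\cI[G]_t\|_*\le C\int_0^t\frac{\|G_s\|_*}{\sqrt{t-s}}\,ds,\qquad
\|\cI[G]_t\|_{\alpha,p}\le C\sup_s\|G_s\|_* .
\end{equation}

\subsection{The limit equation}\label{sec:limit}

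Ben-Artzi \cite{BA} proved the following: \emph{for every
$\ini\in\LL^1\cap\LL^\infty$, equation \eqref{eq:NS} has a weak solution
$\xi\in C([0,T];\LL^1)$ with $\|\xi_t\|_r\le\|\ini\|_r$ for $r=1,\infty$.}
From now on $\xi$ is this solution, and $u=K*\xi$.

In \eqref{eq:weak} take $\phi(x)=e^{-\ii k\cdot x}\chi(x/n)$, with $\chi$ a
smooth cut-off, and let $n\to\infty$. This gives a linear differential equation
for $\widehat{\xi_t}(k)$, whose solution is the mild formula
\begin{equation}\label{eq:mildxi}
\xi_t=e^{tA}\ini-\cI[\xi u]_t .
\end{equation}
The same argument applies to any weak solution, for almost every $t$. The case
$k=0$ shows that $\int\xi_t=1$.

By \eqref{eq:ck} and the choice of $M$ we have $|u|\le M$, hence $F(u)=u$.
Moreover, $|K(x+h)-K(x)|=|h|/(2\pi|x||x+h|)$. This function of $x$ lies in
$\LL^{4/3}$, and by scaling its norm is $C|h|^{1/2}$. H\"older's inequality
gives
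\begin{equation}\label{eq:holder}
|u_t(x+h)-u_t(x)|\le C|h|^{1/2}\|\xi_t\|_4\le C|h|^{1/2}.
\end{equation}
Finally, define
\begin{equation}\label{eq:Theta}
\Theta(\rho):=\sup_t\int_{\RR^2}\min(|\xi_t|,\rho)\,dx .
\qquad\text{Then}\quad \Theta(\rho)\downarrow0\ \text{ as }\rho\downarrow0 .
\end{equation}
Indeed, the integral is continuous in $t$ and decreases to $0$ for each $t$, so
Dini's theorem applies.

\subsection{The equation for $g^N$ in mild form}\label{sec:mild}

We now drop the superscript $N$, except on $V^N$. Let $b_t:=F(K*g_t)$, so that
the $j$-th particle has drift $b_t(X^j_t)$. The \emph{particle flux} is
\[
J_t(x):=\frac1N\sum_{j=1}^NV^N(x-X^j_t)\,b_t(X^j_t).
\]
We \emph{define} the noise term, path by path, as the defect in the mild
equation:
\begin{equation}\label{eq:Z}
Z_t:=g_t-e^{tA}g_0+\cI[J]_t .
\end{equation}
By \eqref{eq:mildxi}, the error $w:=g-\xi$ and the flux error $G:=J-\xi u$
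satisfy
\begin{equation}\label{eq:w}
w_t=e^{tA}w_0+Z_t-\cI[G]_t .
\end{equation}
The first two terms are handled by the following propositions, which contain
all the probability in the proof.

\begin{proposition}\label{prop:noise}
For every $\sigma\ge0$ and $\delta\in(0,1)$, we have
$\EE\big[\sup_t\|Z_t\|_{\sigma,2}^2\big]\le C\,N^{2\beta(1+\sigma+\delta)-1}$.
\end{proposition}

\begin{proposition}\label{prop:initial}
We have $\ini\in\HH^\alpha_p$, and $\|w_0\|_\infty\to0$ in probability.
\end{proposition}

Their proofs are given in Sections~\ref{sec:noise} and~\ref{sec:initial}.

\subsection{A pathwise stability estimate}\label{sec:stab}

\begin{proposition}\label{prop:stab}
Let $\rho:=\|w_0\|_\infty+\sup_t\|Z_t\|_\infty$. Then, for every $N$ and every
sample path,
\[
\sup_t\|w_t\|_*+\sup_t\|G_t\|_*\le C\big(\rho+\Theta(\rho)+N^{-\beta/2}\big).
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: the flux.} Write $J_t=g_t\,\bar b_t$, with $\bar b_t(x):=u_t(x)$
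where $g_t(x)=0$. Elsewhere, since $V\ge0$, the vector $\bar b_t(x)$ is a convex
combination of values $b_t(y)$ with $|y-x|\le RN^{-\beta}$. For such $y$,
\eqref{eq:ck} and \eqref{eq:holder} give
\[
|b_t(y)-u_t(x)|\le\big|F(K*g_t)(y)-F(K*\xi_t)(y)\big|+|u_t(y)-u_t(x)|
\le c_K\|w_t\|_*+CN^{-\beta/2}.
\]
The same bound therefore holds for $|\bar b_t-u_t|$, while
$|\bar b_t|\le\sqrt2M$. From the identity $G=\bar b\,w+(\bar b-u)\,\xi$ and
from $\|\xi_t\|_*\le\|\ini\|_*$ we get
\begin{equation}\label{eq:flux}
\|G_t\|_*\le C\big(\|w_t\|_*+N^{-\beta/2}\big).
\end{equation}

\textbf{Step 2: the mass.} By \eqref{eq:w}, we have $|w_t|\le\rho+|\cI[G]_t|$
pointwise. Since $g_t\ge0$, we also have $(w_t)_-\le|\xi_t|$. Hence
\[
(w_t)_-\le\min(|\xi_t|,\rho)+|\cI[G]_t| .
\]
Now $\int w_t=0$, so that $\|w_t\|_1=2\int(w_t)_-$. Adding the resulting
$\LL^1$ bound to the $\LL^\infty$ bound yields
\begin{equation}\label{eq:mass}
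\|w_t\|_*\le\rho+2\Theta(\rho)+2\|\cI[G]_t\|_* .
\end{equation}

\textbf{Step 3: Gronwall's argument.} By \eqref{eq:mass}, \eqref{eq:I} and
\eqref{eq:flux},
\[
\|w_t\|_*\le C\big(\rho+\Theta(\rho)+N^{-\beta/2}\big)
+C\int_0^t\frac{\|w_s\|_*}{\sqrt{t-s}}\,ds .
\]
For fixed $N$ the left side is bounded, because $\|g_t\|_*\le\|V^N\|_*$. Choose
$L$ with $C\int_0^\infty s^{-1/2}e^{-Ls}ds\le\frac12$, multiply by $e^{-Lt}$,
take the supremum over $t$, and absorb the integral. This bounds $w$, and
\eqref{eq:flux} then bounds $G$.
\end{proof}

\subsection{Uniqueness of the solution}\label{sec:unique}

The convergence proof does not use uniqueness. For completeness we check it in
the whole class of weak solutions, by a form of the classical energy argument.

Let $\zeta$ be a weak solution, and set $v:=\zeta-\xi$ and
$H:=\zeta\,(K*\zeta)-\xi u=v\,u+\zeta\,(K*v)$. Then $v=-\cI[H]$, and
$a(\tau):=\int_0^\tau\|H_s\|_2\,ds$ is finite by \eqref{eq:ck}. We have
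$|\widehat K(k)|=1/|k|$ and $\int_0^\infty|k|^2e^{-2\nu|k|^2t}dt=1/(2\nu)$. So
the Fourier formula for $\cI[H]$, Plancherel's identity and Minkowski's
inequality give
\[
\|K*v_t\|_2\le a(t)\ \text{ for a.e. }t,\qquad
\Big(\int_0^\tau\|v_t\|_2^2\,dt\Big)^{1/2}\le\frac{a(\tau)}{\sqrt{2\nu}} .
\]
If $a(t_0)=0$ and $\tau>t_0$, the Cauchy--Schwarz inequality then yields
\[
a(\tau)\le\int_{t_0}^\tau\big(M\|v_s\|_2+\|\zeta_s\|_\infty\,a(\tau)\big)\,ds
\le\sqrt{\tau-t_0}\,\Big(\frac M{\sqrt{2\nu}}
+\|\zeta\|_{\LL^2([0,T];\LL^\infty)}\Big)\,a(\tau).
\]
Thus $a$ vanishes on a further interval, whose length does not depend on $t_0$.
Starting from $t_0=0$ we obtain $a\equiv0$, and so $\zeta=\xi$.

\subsection{Conclusion}\label{sec:concl}

All limits below are in probability. Take $\sigma=1+\alpha-\frac2p$. Item 2 of
Assumption~\ref{ass} says exactly that $2\beta(1+\sigma)<1$.
Proposition~\ref{prop:noise} with $\delta$ small, together with \eqref{eq:emb},
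therefore gives
\[
\sup_t\|Z_t\|_{\alpha,p}\to0,\qquad\sup_t\|Z_t\|_\infty\to0 .
\]
By Proposition~\ref{prop:initial} we get $\rho\to0$. Then
Proposition~\ref{prop:stab} and \eqref{eq:Theta} show that $\sup_t\|w_t\|_*\to0$
and $\sup_t\|G_t\|_*\to0$. Returning to \eqref{eq:w} and using \eqref{eq:I}, we
find
\[
\sup_t\|w_t-e^{tA}w_0\|_{\alpha,p}
\le\sup_t\|Z_t\|_{\alpha,p}+C\sup_t\|G_t\|_*\to0 .
\]
It remains to consider $e^{tA}w_0$. We know that $\|w_0\|_p\le\|w_0\|_*\to0$,
and that $\|w_0\|_{\alpha,p}$ is bounded in probability. By \eqref{eq:emb} and
\eqref{eq:heat},
\[
\sup_t\|e^{tA}w_0\|_{\eta,p}
\le C\|w_0\|_p^{1-\eta/\alpha}\|w_0\|_{\alpha,p}^{\eta/\alpha}\to0,\qquad
\int_0^T\|e^{tA}w_0\|_{\alpha,p}^2\,dt
\le C\|w_0\|_p^2\int_0^T\frac{dt}{t^\alpha}\to0 .
\]
This proves \eqref{eq:main}. Finally, $\xi\in C([0,T];\HH^\alpha_p)$ by
\eqref{eq:mildxi}, because $\ini\in\HH^\alpha_p$. Theorem~\ref{thm} is
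proved.\qed

\section{Technical proofs}\label{sec:tech}

\subsection{Proof of Proposition~\ref{prop:noise}}\label{sec:noise}

Fix $k\ne0$ and put $\lambda:=\nu|k|^2$. We have
$\widehat{g_t}(k)=\widehat{V^N}(k)\,\frac1N\sum_je^{-\ii k\cdot X^j_t}$, so
It\^o's formula reads
\[
d\widehat{g_t}(k)=-\big(\lambda\,\widehat{g_t}(k)+\ii k\cdot\widehat{J_t}(k)\big)\,dt
+\sqrt{\frac{2\lambda}N}\;\widehat{V^N}(k)\,dm_t,
\]
where
\[
m_t:=\frac{-\ii}{\sqrt N}\sum_{j=1}^N\int_0^te^{-\ii k\cdot X^j_s}\,
\frac k{|k|}\cdot dW^j_s .
\]
Solve this linear equation and compare with \eqref{eq:Z}. Almost surely, for all
$t$,
\begin{equation}\label{eq:Zhat}
\widehat{Z_t}(k)=\sqrt{\frac{2\lambda}N}\;\widehat{V^N}(k)
\int_0^te^{-\lambda(t-s)}\,dm_s .
\end{equation}

Let $\gamma:=(1-\delta)/2<\frac12$, and let $[\,\cdot\,]_\gamma$ be the
$\gamma$-H\"older seminorm on $[0,T]$. The real and imaginary parts of $m$ are
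continuous martingales whose brackets are $1$-Lipschitz in time, because the
$W^j$ are independent. By the Dambis--Dubins--Schwarz theorem
\cite[Theorem~V.1.7]{RY}, each of them is a Brownian motion $B$ evaluated at its
bracket, so its seminorm is at most $[B]_\gamma$. The latter has a finite second
moment by Kolmogorov's criterion \cite[Theorem~I.2.1]{RY}. Hence
$\EE[m]_\gamma^2\le C$, uniformly in $N$ and $k$.

Set $m_s:=0$ for $s<0$. An integration by parts gives
\[
\Big|\int_0^te^{-\lambda(t-s)}\,dm_s\Big|
=\Big|\int_0^\infty\lambda e^{-\lambda\tau}(m_t-m_{t-\tau})\,d\tau\Big|
\le[m]_\gamma\int_0^\infty\lambda e^{-\lambda\tau}\tau^\gamma\,d\tau
\le C\lambda^{-\gamma}[m]_\gamma .
\]
The right side does not depend on $t$. Since $1-2\gamma=\delta$, it follows from
\eqref{eq:Zhat} that
\[
\EE\Big[\sup_t|\widehat{Z_t}(k)|^2\Big]
\le\frac CN\,|k|^{2\delta}\,|\widehat V(N^{-\beta}k)|^2 .
\]
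By \eqref{eq:Z}, $\widehat{Z_t}(k)$ is continuous in $(t,k)$ on every path, so
the supremum is jointly measurable in $k$ and the sample point. Plancherel's
identity, Tonelli's theorem and the substitution $k=N^\beta k'$ now give
\[
\EE\Big[\sup_t\|Z_t\|_{\sigma,2}^2\Big]
\le\frac CN\int_{\RR^2}(1+|k|^2)^{\sigma+\delta}\,|\widehat V(N^{-\beta}k)|^2\,dk
\le C\,N^{2\beta(1+\sigma+\delta)-1}\,\|V\|_{\sigma+\delta,2}^2 .
\]
This is the required bound.\qed

\subsection{Proof of Proposition~\ref{prop:initial}}\label{sec:initial}

The norm
$\|\mu\|_{\rm BL}:=\sup\{\langle\mu,\phi\rangle:|\phi|\le1,\ \mathrm{Lip}(\phi)\le1\}$
metrizes weak convergence of probability measures \cite[Theorem~11.3.3]{Dud}.
Since $\|g_0-S_0\|_{\rm BL}\le RN^{-\beta}$, item 4 of Assumption~\ref{ass}
implies that $\|w_0\|_{\rm BL}\to0$ in probability.

By item 3 there is $\Lambda$ such that
$\PP(\|g_0\|_{\alpha,p}\le\Lambda)\ge\frac12$ for all $N$. For
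$\phi\in C_0^\infty$, the variable $\langle g_0,\phi\rangle$ converges in
probability to the constant $\langle\ini,\phi\rangle$. Therefore
$|\langle\ini,\phi\rangle|\le\Lambda\|\phi\|_{-\alpha,p'}$, where $p'=p/(p-1)$,
and by duality $\ini\in\HH^\alpha_p$. In particular, $\|w_0\|_{\alpha,p}$ is
bounded in probability.

For $0<h\le1$ let $V_h:=h^{-2}V(\cdot/h)$. The H\"older embedding in
\eqref{eq:emb} gives
\[
\|w_0\|_\infty\le\|w_0-V_h*w_0\|_\infty+\|V_h*w_0\|_\infty
\le Ch^{\alpha-2/p}\|w_0\|_{\alpha,p}+Ch^{-3}\|w_0\|_{\rm BL},
\]
with $C$ independent of $h$. Let $N\to\infty$, and then $h\to0$.\qed

\appendix

\section{More general initial data}\label{app}

The same proof applies to the two-species system of \cite[Appendix~A]{FOS}. Let
$\ini\in\LL^1\cap\LL^\infty$ change sign, and put $\Gamma_\pm:=\int\ini_\pm$.
Take two families of $N$ particles $X^{j,\pm}$, driven by independent Brownian
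motions, and set
\[
S^\pm_t:=\frac{\Gamma_\pm}N\sum_{j=1}^N\delta_{X^{j,\pm}_t},\qquad
g^\pm_t:=V^N*S^\pm_t .
\]
All the particles move in the drift field $b_t:=F(K*(g^+_t-g^-_t))$.

Let $\xi$ and $u$ be as in Section~\ref{sec:limit}, and define $\xi^\pm$ by the
linear equations
\[
\xi^\pm_t=e^{tA}\ini_\pm-\cI[\xi^\pm u]_t .
\]
Since $u$ is bounded, \eqref{eq:I} shows that the right side is a contraction
for the norm $\sup_te^{-Lt}\|\cdot\|_*$ when $L$ is large. So each equation has
a unique solution bounded in $\|\cdot\|_*$. This solution is continuous in
$\LL^1$ and has integral $\Gamma_\pm$, and by uniqueness $\xi^+-\xi^-=\xi$.

\begin{theorem}
Suppose that Assumption~\ref{ass} holds with $(S^\pm_0,g^\pm_0,\ini_\pm)$ in
place of $(S^N_0,g^N_0,\ini)$, and that $M\ge c_K\|\ini\|_*$. Then
\eqref{eq:main} holds for $g^\pm-\xi^\pm$, and hence for $(g^+-g^-)-\xi$.
\end{theorem}

In \cite[Appendix~A]{FOS} the condition on $M$ is written with $1$ in place of
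$\|\ini\|_1$. What we use is that $|u|\le M$.

\begin{proof}
Define $J^\pm$, $Z^\pm$, $w^\pm$, $G^\pm$ and $\Theta^\pm$ for each species as
before, with the weight $\Gamma_\pm/N$ in place of $1/N$. The proofs of
Propositions~\ref{prop:noise} and~\ref{prop:initial} do not depend on the form
of the drift, so they apply to each species. Next,
$\|b_t-u_t\|_\infty\le c_K(\|w^+_t\|_*+\|w^-_t\|_*)$. Thus \eqref{eq:flux} holds
for $G^\pm$, with this sum in place of $\|w_t\|_*$. Inequality \eqref{eq:mass}
holds for each species, because $g^\pm\ge0$ and $\int w^\pm_t=0$. Adding the two
inequalities, we apply Step 3 to $\|w^+_t\|_*+\|w^-_t\|_*$.
Section~\ref{sec:concl} then applies to each species without change.
\end{proof}

\end{document}
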